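\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\newcommand{\rr}{\mathfrak r}
\newcommand{\uu}{\mathfrak u}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\susp}{susp}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
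\newtheorem*{theon}{Theorem}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{rem}{Remark}

\title{Alexandrov--Pogorelov Theorem for 2+1 flat radiant spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunswic proved that a closed locally Euclidean surface with cone angles $\theta_i$ is a convex polyhedral Cauchy-surface of a unique radiant spacetime with singular lines of prescribed masses $\kappa_i$, provided that $\kappa_i<\theta_i$ and $\kappa_i\leq2\pi$. We prove uniqueness for arbitrary masses and for arbitrary convex Cauchy-surfaces, polyhedral or not. When there is no singular line, this is the analogue of Pogorelov's rigidity Theorem for Fuchsian convex surfaces of Minkowski space. We extend existence to metrics of bounded integral curvature whose curvature measure is dominated by that of the singular lines. For locally Euclidean surfaces we describe the whole set of masses that occur. In particular, the Gauss--Bonnet inequality is sufficient if and only if there is a single marked point, and the bound $\min(\theta_i,2\pi)$ is sharp.
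\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma\subset\mathrm{SO}_0(1,2)$ be the group of a closed hyperbolic surface, and let $M$ be the quotient by $\Gamma$ of the open future cone of Minkowski space $\EE^{1,2}$. The unit hyperboloid gives a smooth convex surface of $M$ with negative curvature. The convex hull of an orbit gives a polyhedral one, which is locally Euclidean with a cone angle bigger than $2\pi$. Intersections and convex hulls of such convex sets are bounded by surfaces which in general belong to neither class. In Euclidean space, all convex surfaces are governed by a single statement.

\begin{theon}[Alexandrov \cite{Ale42}, Pogorelov \cite{Pog}]
Every metric of non-negative curvature on the $2$-sphere is induced on the boundary of a possibly degenerate convex body of $\EE^3$. This body is unique up to congruence.
\end{theon}

A \emph{radiant spacetime} is obtained like $M$, as the Lorentzian cone over a closed hyperbolic surface, but the surface may now have cone points and cusps. These give singular lines, whose angles are called \emph{masses}; a cusp has mass $0$. Precise definitions are in Section \ref{sec:radiant}.

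\begin{problem}
Let $\Sigma$ be a closed surface with a distance $d$, let $S\subset\Sigma$ be finite and let $\kappa\in\RR_+^S$. Is $(\Sigma,d)$ isometric to a convex Cauchy-surface of a radiant spacetime whose singular lines cross it at $S$ and have masses $\kappa$? If so, are the spacetime and the embedding unique?
\end{problem}

Without singular lines, Labourie and Schlenker \cite{LS} solved the Problem for smooth metrics of negative curvature and Fillastre \cite{Fil} solved it for polyhedral metrics. Fillastre and Slutskiy \cite{FS} proved existence for all metrics of non-positive curvature in higher genus. With singular lines, the reference result is the following one, which contains both Fillastre's Theorem ($\kappa=2\pi$) and Penner's convex hull construction \cite{Pen} ($\kappa=0$).

\begin{theon}[Brunswic \cite{Bru}]
Let $\Sigma$ be a closed locally Euclidean surface with cone angles $(\theta_\sigma)_{\sigma\in S}$. If $0\leq\kappa_\sigma<\theta_\sigma$ and $\kappa_\sigma\leq2\pi$ for all $\sigma$, then $\Sigma$ has a convex polyhedral embedding in a radiant spacetime of masses $\kappa$, unique up to equivalence.
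\end{theon}

The Gauss--Bonnet formula only imposes $\sum\kappa_\sigma<\sum\theta_\sigma$. Existence and uniqueness on this larger range are asked for in \cite[\S6]{Bru}. The table sums up the situation; letters refer to the statement below.

\begin{center}
\begin{tabular}{|l|l|c|c|}\hline
Metric & Masses & Existence & Uniqueness\\ \hline
smooth, curvature $<0$ & $2\pi$ & \cite{LS} & \cite{LS}\\
polyhedral, $\theta>2\pi$ & $2\pi$ & \cite{Fil} & \cite{Fil}\\
polyhedral & $\kappa<\theta$, $\kappa\leq2\pi$ & \cite{Bru} & \cite{Bru}\\
locally CAT(0), genus $\geq2$ & $2\pi$ & \cite{FS} & (A)\\ \hline
bounded integral curvature & as in (B) & (B) & (A)\\
polyhedral & arbitrary & criterion (C) & (A)\\ \hline
\end{tabular}
\end{center}

\begin{maintheo}
Let $\Sigma$ be a closed connected oriented surface with a distance $d$, let $S\subset\Sigma$ be finite and let $\kappa\in\RR_+^S$.
\begin{enumerate}[(A)]
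\item Up to equivalence, there is at most one convex embedding of $\Sigma$ in a radiant spacetime which has masses $\kappa$ and induces $d$.
\item Assume that $d$ has bounded integral curvature and no cusp, with curvature measure $\omega$, and that $\kappa\in[0,2\pi]^S$. Put $\mu=\sum_{\sigma\in S}(2\pi-\kappa_\sigma)\delta_\sigma$. If $\omega\leq\mu$ and $\omega\neq\mu$, such an embedding exists.
\item Assume that $d$ is locally Euclidean away from $S$, with cone angles $\theta$, and that $\sum\kappa_\sigma<\sum\theta_\sigma$. There is a unique convex polyhedral embedding whose masses are at most $\kappa$, with equality at every vertex which is not saturated. The masses $\kappa$ occur if and only if they are the masses of this embedding.

All such $\kappa$ occur if and only if $|S|=1$. Furthermore, the bound $\kappa_\sigma\leq\min(\theta_\sigma,2\pi)$ given by (B) cannot be raised for any value of $\theta_\sigma$.
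\end{enumerate}
\end{maintheo}

A vertex is \emph{saturated} if the surface contains a planar wedge of angle $\pi$ at this vertex, possibly wound around it (Definition \ref{defi:stalk}). To our knowledge, (A) is new even for $S=\emptyset$. In that case, its counterpart for hyperbolic Fuchsian manifolds was proved by Prosanov \cite{Pro} by a different method. Polyhedral surfaces in regular spacetimes which are not radiant are treated in \cite{FP}.

The hypothesis on $\omega$ in (B) is also necessary when all masses lie in $[0,\pi]\cup\{2\pi\}$. For other masses, we determine the range only in the locally Euclidean case. The criterion (C) involves the metric, and this is unavoidable: the set of masses that occur is not determined by the genus and the cone angles.

The proof does not use the Einstein--Hilbert functional. Its steps are the following.
\begin{enumerate}
\item Given two isometric convex surfaces, consider their Lorentzian distances $h_1,h_2$ to the origin, and a point where $h_1-h_2$ has a positive maximum.
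\item The tangent cones at this point are ordered. If the masses agree, they only differ by tilting planar half-planes.
\item The vector sum of the two surfaces is then spacelike. It yields two convex functions with the same Monge--Amp\`ere measure, which contradict the comparison principle. This gives (A).
\item For (C), take the highest convex polyhedral surface of masses at most $\kappa$.
\item Deduce (B) by polyhedral approximation.
\end{enumerate}
Adding isometric convex surfaces and comparing their heights are ideas from Pogorelov's work in Euclidean space \cite{Pog}. Stalks, admissible times and the flipping algorithm are taken from \cite{Bru}, which builds on \cite{BI}.

There is also a hyperbolic view point. If $g$ is the induced metric, the underlying hyperbolic metric is $(g+\dd h^2)/h^2$, which is the metric of the graph of $h$ in the upper half-space over $(\Sigma,g)$. Prescribing the masses is thus a form of Alexandrov's problem on polyhedra with vertices on given rays and given curvatures \cite{Ale05}. Step 4 adapts the classical extremal method for that problem.

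\section{Radiant spacetimes and convex embeddings}\label{sec:radiant}

Minkowski space $\EE^{1,2}=\RR\times\EE^2$ carries the form $\langle\cdot,\cdot\rangle=-\dd t^2+|\dd x|^2$. For $\alpha>0$ we denote by $\EE^2_\alpha$ and $\HH^2_\alpha$ the Euclidean and hyperbolic cones of angle $\alpha$ and apex $o$, and we put $\EE^{1,2}_\alpha=\RR\times\EE^2_\alpha$. On $\EE^2_\alpha$, the distance is written $|xx'|$ and $|x|=|ox|$. The cusp $\HH^2_0$ is $\{(z,y)\in\RR/\ZZ\times\RR_+^*\}$ with the metric $(\dd z^2+\dd y^2)/y^2$, together with a point $o$ at $y=\infty$. By a ball of centre $o$ in $\HH^2_0$ we mean a horoball.

Throughout, $\Sigma$ is closed, connected and oriented. A vector $\kappa\in\RR_+^S$ is extended by $\kappa_p=2\pi$ for $p\notin S$, and $Z=\{p:\kappa_p=0\}$.

\subsection{Suspensions}

A hyperbolic structure $X$ of angles $\kappa$ on $\Sigma$ is an oriented atlas modelled near each point $p$ on $(\HH^2_{\kappa_p},o)$. Its area is $\sum_S(2\pi-\kappa_\sigma)-2\pi\chi(\Sigma)$. The suspension $\susp(X)$ is $(X\setminus Z)\times\RR_+^*$ with the metric $-\dd T^2+T^2g_X$, completed by one lightlike line for each cusp. Namely, in the coordinates $\rr=T/y$ and $\uu=Ty$ the metric above a cusp reads
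\begin{equation}\label{eq:btz}
-\dd\rr\,\dd\uu+\rr^2\dd z^2,
\end{equation}
and one adds the \emph{BTZ line} $\{\rr=0,\ \uu>0\}$. The fibres of $\susp(X)\to X$ are called rays. Above a neighbourhood of $p\notin Z$, the suspension is an open subset of $\EE^{1,2}_{\kappa_p}$ on which $T^2=t^2-|x|^2$. The radiant spacetimes of \cite{Bru} are exactly these suspensions \cite[\S2]{Bru}, and the reader may take this as a definition.

\subsection{Convex embeddings}

\begin{defi}
An embedding $\iota:\Sigma\to M=\susp(X)$ is \emph{convex} if its projection to $X$ is an orientation preserving homeomorphism and if the region above $\iota(\Sigma)$ is locally convex away from the singular lines. Two convex embeddings are \emph{equivalent} if they differ by an isomorphism of spacetimes.
\end{defi}

We identify $X$ with $\Sigma$ through the projection. The angles of $X$ are the \emph{masses} of $\iota$. The embedding is the graph of its \emph{height} $h=T\circ\iota$, a continuous function vanishing exactly on $Z$. The couple $(X,h)$ determines $\iota$ up to equivalence.

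\begin{lem}\label{lem:spacelike}
With $H=\max h$, we have $|\nabla\log h|_X^2\leq1-h^2/H^2$ almost everywhere.
\end{lem}
\begin{proof}
By convexity $w=1/h$ is locally Lipschitz on $\Sigma\setminus S$. Through a point of differentiability, all but countably many geodesics of $X$ are complete and avoid $S$. Above such a geodesic, the surface is a convex curve in a Minkowski plane, so it lies above its tangent line. This reads
\[1/H\leq w(s)\leq w(0)\cosh s+w'(0)\sinh s\qquad(s\in\RR).\]
Minimizing in $s$ gives $w(0)^2-w'(0)^2\geq1/H^2$.
\end{proof}

\begin{rem}
A Cauchy-surface meets each ray once, so convex Cauchy-surfaces are images of convex embeddings. The converse follows from the Lemma. Along an inextendible future causal curve of the complement of the BTZ lines, $T$ runs from $0$ to $\infty$ and $T/h$ increases strictly. The ratio takes the value $1$, unless the curve comes out of a BTZ line at or above the point where the surface meets that line.
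\end{rem}

The induced length of a path $c$ is $\int\sqrt{h^2|c'|_X^2-(h\circ c)'^2}$, where $c$ is locally Lipschitz outside $S$ and the integral is over $c^{-1}(\Sigma\setminus S)$. The \emph{induced distance} $d_\iota$ is the infimum of lengths. By Lemma \ref{lem:spacelike}, the integrand lies between $(h^2/H)|c'|_X$ and $h|c'|_X$. Since moreover $h=O(1/y)$ at the cusps, $d_\iota$ is a geodesic distance which induces the topology of $\Sigma$.

\begin{defi}
A continuous function $f$ on a ball of centre $o$ in $\EE^2_\alpha$ is \emph{convex spacelike} if it is locally convex away from $o$ and $|\nabla f|\leq L$ almost everywhere, for some $L<1$. We denote by $d_f$ the distance on the ball defined by the lengths $\int\sqrt{|c'|^2-(f\circ c)'^2}$ of Lipschitz paths.
\end{defi}

Near $p\notin Z$, a convex embedding is the graph $t=h(p)+f(x)$ of a convex spacelike function on a ball of $\EE^2_{\kappa_p}$. Indeed, at hyperbolic distance $s$ from $p$ we have $|x|=h\sinh s$, which increases along radii. Furthermore, if $|\nabla\log h|\leq\tanh b$, the tangent planes have slope at most $\tanh(s+b)$. The radius of the ball and the constant $L$ only depend on the radius of the hyperbolic chart, on $H$, and on a positive lower bound for $h$ in the chart. Near $p$ we have $d_\iota=d_f$.

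\subsection{Intrinsic geometry of convex graphs}

The next two Lemmas are Lorentzian forms of classical results of Alexandrov and Liberman. For Fuchsian surfaces, the convergence of distances and the curvature bound are in \cite{FS}.

\begin{lem}\label{lem:distance}
Let $f_n,f$ be convex spacelike on $B(o,R)\subset\EE^2_\alpha$ with the same constant $L$, and assume $f_n\to f$ uniformly. Then $d_{f_n}\to d_f$ uniformly on $B(o,R\sqrt{1-L^2}/10)$.
\end{lem}
\begin{proof}
All these distances lie between $\sqrt{1-L^2}\,|xx'|$ and $|xx'|$. Hence pointwise convergence suffices, and almost shortest paths stay in $B(o,R/2)$. Write $F=(f,\id)$ and $F_n=(f_n,\id)$.

Let $c$ be a Lipschitz path. If $F\circ c$ is differentiable at $s$ and $c(s)\neq o$, its derivative is parallel to every support plane at $F(c(s))$, because the curve stays on one side of that plane. Limits of support planes of $F_n$ are support planes of $F$. Therefore $(f_n\circ c)'\to(f\circ c)'$ almost everywhere, and $\limsup d_{f_n}\leq d_f$.

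Conversely, let $c_n$ be paths on a fixed interval, of speed at most $1$ for $f_n$. A subsequence converges uniformly to a Lipschitz path $c$, and it suffices to show that $c$ has speed at most $1$ for $f$. Let $e=(F\circ c)'(s)\neq0$ with $c(s)\neq o$. The support planes at $F(c(s))$ are spacelike and parallel to $e$, so $\langle w,e\rangle\leq|w||e|$ for all $w$ parallel to one of them. Given $\eps>0$, compactness yields $\langle w,e\rangle\leq(1+\eps)|w||e|$ for $w$ parallel to a support plane of $F_n$ at a point close to $c(s)$, with $n$ large. By integration, for small $\delta>0$ and large $n$,
\[\langle F_n(c_n(s+\delta))-F_n(c_n(s)),e\rangle\leq(1+\eps)\delta|e|.\]
Letting $n\to\infty$, then $\delta\to0$ and $\eps\to0$, we get $|e|\leq1$.
\end{proof}

\begin{lem}\label{lem:liberman}
A convex spacelike graph in $\EE^{1,2}$ is locally CAT(0). If $\gamma$ is a unit speed geodesic of the graph, seen as a curve of $\EE^{1,2}$, then:
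\begin{enumerate}[(a)]
\item $s\mapsto-\langle\gamma(s),N\rangle$ is convex for every future causal vector $N$. In particular $\gamma$ has one-sided derivatives, and $\gamma(s)-\gamma(0)-s\gamma'(0^+)$ is future causal or zero for $s>0$;
\item if $\gamma$ lies in the open future cone of the origin, $s\mapsto T(\gamma(s))^2+s^2$ is convex.
\end{enumerate}
\end{lem}
\begin{proof}
Convexity is a local property. Extend $f$ from a small disc to $\EE^2$ as the supremum of its affine support functions on that disc, and mollify. The resulting smooth convex graphs are complete, simply connected and non-positively curved by the Gauss equation. They are thus CAT(0), and so is their limit by Lemma \ref{lem:distance}. Geodesics of the limit are determined by their endpoints, so they are limits of geodesics of the smooth graphs. For those, $\gamma''$ is a non-negative multiple of the future normal. Hence $-\langle\gamma'',N\rangle\geq0$ and $(-\langle\gamma,\gamma\rangle)''=-2-2\langle\gamma,\gamma''\rangle\geq-2$. Both convexity properties pass to the limit.
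\end{proof}

\section{Masses of Lorentzian convex cones}\label{sec:cones}

\subsection{Stalks}

A \emph{convex cone} of $\EE^{1,2}_\kappa$, $\kappa>0$, is the graph of a positively homogeneous convex spacelike function. Write the points of $\EE^2_\kappa$ as $Re^{i\alpha}$ with $\alpha\in\RR/\kappa\ZZ$. Parametrize the section of the cone by $\{|x|^2-t^2=1\}$ by arc length $\varphi\in\RR/\theta\ZZ$. The cone is then the isometric image of $\EE^2_\theta$ under
\begin{equation}\label{eq:cone}
(r,\varphi)\longmapsto r\Big(\rho(\varphi),\sqrt{1+\rho(\varphi)^2}\,e^{i\alpha(\varphi)}\Big),\qquad
\alpha'=\frac{\sqrt{1+\rho^2+\rho'^2}}{1+\rho^2}.
\end{equation}
By Lemma \ref{lem:liberman}, $r\rho(\varphi)$ is locally convex away from $o$, that is $\rho''+\rho\geq0$.

\begin{defi}\label{defi:stalk}
A \emph{stalk} of period $\theta>0$ is a $\theta$-periodic Lipschitz function $\rho:\RR\to\RR$ such that $m_\rho:=\rho''+\rho$ is a non-negative measure. Its \emph{mass} is
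\[\kappa(\rho)=\int_0^\theta\frac{\sqrt{1+\rho^2+\rho'^2}}{1+\rho^2}\,\dd\varphi.\]
Integration by parts gives
\begin{equation}\label{eq:antipodal}
\rho(\varphi)+\rho(\varphi+\pi)=\int_\varphi^{\varphi+\pi}\sin(s-\varphi)\,\dd m_\rho(s)\geq0.
\end{equation}
The stalk is \emph{saturated} if equality holds for some $\varphi$.
\end{defi}

The stalk of a convex cone of $\EE^{1,2}_\kappa$ has mass $\kappa$. On an interval where $m_\rho=0$, the function $\rho$ is trigonometric and the development of \eqref{eq:cone} is a linear map. If this interval has length $\pi$, then $\alpha$ increases by $\pi$ on it.

\subsection{Monotonicity and bounds}

\begin{lem}\label{lem:monotone}
Let $\rho_1\leq\rho_2$ be stalks of the same period. Then $\kappa(\rho_1)\geq\kappa(\rho_2)$. If equality holds, each component of $\{\rho_1<\rho_2\}\subset\RR$ is an interval of length $\pi$ on which both stalks are trigonometric.
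\end{lem}
\begin{proof}
Assume first that the stalks are smooth. With $W=\sqrt{1+\rho^2+\rho'^2}$ and $\mathcal L=W/(1+\rho^2)$,
\[\frac{\partial\mathcal L}{\partial\rho}-\Big(\frac{\partial\mathcal L}{\partial\rho'}\Big)'
=-\frac{\rho+\rho''}{W(1+\rho^2)}+\frac{\rho'^2(\rho+\rho'')}{W^3(1+\rho^2)}=-\frac{\rho+\rho''}{W^3}.\]
Integrating along the segment from $\rho_1$ to $\rho_2$, we obtain
\[\kappa(\rho_1)-\kappa(\rho_2)\geq c\int_{\RR/\theta\ZZ}(\rho_2-\rho_1)\,\dd(m_{\rho_1}+m_{\rho_2}),\]
where $c>0$ only depends on bounds for $\rho_i$ and $\rho_i'$. The inequality extends to all stalks by mollification. If the masses are equal, both measures vanish on $\{\rho_1<\rho_2\}$. On a component of this set, $\rho_2-\rho_1$ is a positive trigonometric function which vanishes at the finite endpoints. The component thus has length $\pi$.
\end{proof}

Item (a) below is a form of the Lorentzian Volkov Lemma of \cite[\S5]{Bru}, and we use the same spherical picture.

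\begin{lem}\label{lem:volkov}
Let $\rho$ be a stalk of period $\theta$.
\begin{enumerate}[(a)]
\item If $\rho$ is saturated then $\kappa(\rho)\geq\min(\theta,2\pi)$, with strict inequality if $\theta>2\pi$.
\item If $\theta\leq\pi$ or $\theta=2\pi$, then $\kappa(\rho)\leq\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We may assume $\rho(0)+\rho(\pi)=0$. If $\theta<\pi$, then \eqref{eq:antipodal} gives $m_\rho=0$, so $\rho=0$ and $\kappa(\rho)=\theta$. Let $\theta\geq\pi$. The mass is the length of the spherical curve of longitude $\varphi$ and latitude $\arctan\rho(\varphi)$. The arc $[0,\pi]$ has length $\pi$. The arc $[\pi,\theta]$ joins two opposite latitudes $\pm a$. If $\theta>2\pi$, contract its longitude linearly until it varies by $\pi$; this shortens it strictly. In all cases we get an arc whose longitude varies by $b=\min(\theta-\pi,\pi)$. The distance $\ell$ between its ends satisfies $\cos\ell=-\sin^2a+\cos^2a\cos b\leq\cos b$, so $\ell\geq b$.

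(b) We may assume that $\rho$ is maximal at $0$. Then $\rho(0)\geq0$ by \eqref{eq:antipodal}, and $\rho'(0)=0$ since $\rho'$ only jumps upwards. Variation of constants gives $\rho\geq\rho(0)\cos$ on $[-\pi,\pi]$. If $\theta\leq\pi$, it follows that $\rho\geq0$, and we apply Lemma \ref{lem:monotone} to $0$ and $\rho$. If $\theta=2\pi$, we apply it to $\rho(0)\cos$ and $\rho$.
\end{proof}

\section{Maximum principle for convex embeddings}\label{sec:max}

In this section we prove the following.

\begin{theo}\label{theo:max}
Consider two convex embeddings of $\Sigma$ which induce the same distance $d$, with heights $h_1,h_2$ and masses $\kappa^1,\kappa^2$.
\begin{enumerate}[(a)]
\item If $h_1-h_2$ reaches a positive maximum at $p$, then $\kappa^1_p>\kappa^2_p$.
\item If $h_1=h_2$, the embeddings are equivalent.
\end{enumerate}
\end{theo}

We fix a point $p$ at which both masses $\kappa_i:=\kappa^i_p$ are positive, and we put $r=d(p,\cdot)$. On a neighbourhood $U$ of $p$, after a vertical translation, the embeddings are maps
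\[F_i=(t_i,x_i):U\to\EE^{1,2}_{\kappa_i},\qquad t_i=f_i(x_i),\qquad F_i(p)=(0,o),\]
with $f_i$ convex spacelike. The charts $x_i$ are bi-Lipschitz and preserve orientation, and so does $G=x_2\circ x_1^{-1}$. We shrink $U$ whenever needed.

\subsection{Tangent cones}

Call $q\in U\setminus\{p\}$ \emph{good} if $f_1$ and $G$ are differentiable at $x_1(q)$ and $f_2$ is differentiable at $x_2(q)$. Almost every point is good. If $f_i$ is differentiable at $a$, Lemma \ref{lem:distance} applied to its rescalings at $a$ gives $d_{f_i}(a,a+w)^2=|w|^2-\dd f_i(w)^2+o(|w|^2)$. Hence, at a good point and in the chart $x_1$,
\begin{equation}\label{eq:isometric}
|\dd x_1|^2-\dd t_1^2=|\dd x_2|^2-\dd t_2^2,\qquad\det\dd G>0.
\end{equation}

\begin{lem}\label{lem:blowup}
There are $\theta>0$, convex cones $F_i^0=(t_i^0,x_i^0):\EE^2_\theta\to\EE^{1,2}_{\kappa_i}$ of the form \eqref{eq:cone}, and a bi-Lipschitz identification of $(U,p)$ with a neighbourhood of $o$ in $\EE^2_\theta$, such that
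\[F_i(\lambda q)/\lambda\to F_i^0(q),\qquad d(\lambda q,\lambda q')/\lambda\to|qq'|\]
locally uniformly as $\lambda\to0^+$.
\end{lem}
\begin{proof}
The function $f_i$ is Lipschitz and convex along radii, so $f_i(\lambda x)/\lambda$ converges locally uniformly to a homogeneous convex spacelike function $f_i^0$. The maps $G(\lambda x)/\lambda$ are uniformly bi-Lipschitz. By Lemma \ref{lem:distance}, each of their limits $G^0$ is a direct isometry from $d_{f_1^0}$ to $d_{f_2^0}$ which fixes $o$. Both cones are thus isometric to the same $\EE^2_\theta$.

We show that $G^0$ is unique. Take a unit speed shortest path $\gamma$ from $p$, and develop $F_i\circ\gamma$ in $\EE^{1,2}$ for $s>0$. The developed curve is Lipschitz and tends to $0$. By Lemma \ref{lem:liberman}(a) it has a derivative at $0^+$, whose horizontal part is non-zero because $|x_i|\geq r$. Therefore $x_i(\gamma(s))/s$ converges to a point $\xi_i\neq o$ of $\EE^2_{\kappa_i}$, and $G^0(\xi_1)=\xi_2$. A direct isometry between cones which fixes the apex is determined by the image of one other point. Hence $G(\lambda x)/\lambda$ converges.

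Parametrize the first cone by \eqref{eq:cone}, the second by $x_2^0=G^0\circ x_1^0$, and identify $U$ with its image under $(x_1^0)^{-1}\circ x_1$.
\end{proof}

We denote by $\rho_i$ and $\alpha_i$ the functions attached to $F_i^0$ by \eqref{eq:cone}. The Lemma implies
\begin{equation}\label{eq:norm}
|x_i|^2-t_i^2=r^2+o(r^2).
\end{equation}

\subsection{Sum of the two surfaces}

In this subsection we assume that $\kappa_1=\kappa_2=:\kappa$ and $\rho_1\leq\rho_2$.

By Lemma \ref{lem:monotone}, the components of $\{\rho_1<\rho_2\}$ are intervals of length $\pi$, on which both $\alpha_i$ increase by $\pi$. On the complement, which is not empty, $\alpha_1'=\alpha_2'$ almost everywhere. After a rotation of $F_2$, we may thus assume that the real-valued functions $\alpha_1,\alpha_2$ agree on $\{\rho_1=\rho_2\}$. Then $\max|\alpha_1-\alpha_2|<\pi$, and $F_1^0=F_2^0$ outside finitely many disjoint open half-planes. On each of these half-planes both maps are linear, and they agree on its boundary.

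Lift $x_1,x_2$ to the universal covers of $U\setminus\{p\}$ and $\EE^2_\kappa\setminus\{o\}$, with arguments close to $\alpha_1,\alpha_2$. Near $p$ these arguments differ by less than $\pi$. We can thus add $x_1$ and $x_2$ in the planar sector they span. The sum is equivariant and defines a Lipschitz map
\[x=x_1+x_2:U\to\EE^2_\kappa.\]
Its rescalings converge to $x^0=x_1^0+x_2^0$. This map equals $2x_1^0$ outside the above half-planes, and it maps each of them linearly onto its image under $x_1^0$. Hence $x^0$ is a homeomorphism. In what follows, local computations are made in the development of the universal cover, and a bar denotes the horizontal part of a vector.

\begin{lem}\label{lem:differentials}
For each $q^0\in\EE^2_\theta\setminus\{o\}$ there is a unit spacelike vector $e$ with the following property. Let $\lambda_n\to0$ and let $q_n$ be good points with $q_n/\lambda_n\to q^0$. Assume that $\dd G$ at $x_1(q_n)$ converges to $\Phi$, and that the directions of the tangent planes of $F_i$ at $q_n$ converge to $\Pi_i$. Then $\Phi\bar e=\bar e$, $\det\Phi>0$, and the limit of $\dd F_1+\dd F_2$ at $q_n$ is injective with spacelike image.
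\end{lem}
\begin{proof}
There is an open segment through $q^0$ along which $F_1^0$ and $F_2^0$ are affine with the same unit velocity $e$. Indeed, take it parallel to the boundary if $q^0$ lies in one of the half-planes, and radial otherwise. Each $\Pi_i$ is the direction of a support plane of $F_i^0$ at $q^0$. It is therefore spacelike and contains $e$.

Take $q'$ on the segment, slightly beyond $q^0$, and a unit speed shortest path $\gamma_n$ from $q_n$ to $\lambda_nq'$. After rescaling, $\gamma_n$ stays in a small disc around $q^0$. Let $e_{i,n}$ be the initial velocity of $F_i\circ\gamma_n$. It is tangent to $F_i$ at $q_n$, and $\dd G(\bar e_{1,n})=\bar e_{2,n}$. Along a subsequence, $e_{i,n}\to e_i\in\Pi_i$. By Lemma \ref{lem:liberman}(a), the vector
\[\frac{F_i(\lambda_nq')-F_i(q_n)}{d(\lambda_nq',q_n)}-e_{i,n}\]
is causal or zero, and by Lemma \ref{lem:blowup} it tends to $e-e_i$. Since $e-e_i$ lies in the spacelike plane $\Pi_i$, it is zero. Hence $\Phi\bar e=\bar e$.

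By \eqref{eq:isometric}, $\Phi$ is the horizontal projection of a linear isometry $\Lambda:\Pi_1\to\Pi_2$. We have $\det\Phi>0$ and $\Lambda e=e$. Let $n_1\in\Pi_1$ be a unit vector orthogonal to $e$, and let $n_2=\Lambda n_1$. On the Lorentzian plane $e^\perp$, the kernel of $n\mapsto\det(\bar e,\bar n)$ is the timelike line $e^\perp\cap\mathrm{span}(e,\partial_t)$. As $\det\Phi>0$, the unit spacelike vectors $n_1,n_2$ lie on the same side of this line. Thus $n_1+n_2$ is spacelike and non-zero. Finally, $\id+\Lambda$ maps $(e,n_1)$ to the orthogonal spacelike pair $(2e,n_1+n_2)$.
\end{proof}

\begin{lem}\label{lem:sum}
Near $p$, the map $x$ is a bi-Lipschitz homeomorphism onto a neighbourhood of $o$. There is $L'<1$ such that $f=(t_1+t_2)\circ x^{-1}$ satisfies $|\nabla f|\leq L'$ at the images of good points.
\end{lem}
\begin{proof}
Suppose that $q_n\neq q_n'$ tend to $p$ and $|x(q_n)x(q_n')|=o(d(q_n,q_n'))$. Put $\lambda_n=\max(r(q_n),r(q_n'))$. Since $x^0$ is injective, along a subsequence $q_n/\lambda_n$ and $q_n'/\lambda_n$ have the same limit $q^0\neq o$. Moving the points slightly, we may assume by Fubini's Theorem that almost every point of the segment $[x_1(q_n),x_1(q_n')]$ comes from a good point. With $\Phi_n$ the mean of $\dd G$ on this segment,
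\[x(q_n')-x(q_n)=(\id+\Phi_n)\big(x_1(q_n')-x_1(q_n)\big).\]
In a basis starting with $\bar e$, the matrices $\left(\begin{smallmatrix}1&a\\0&b\end{smallmatrix}\right)$ with $b\geq0$ form a closed convex set. By Lemma \ref{lem:differentials}, this set contains every limit of the bounded sequence $\Phi_n$. All limits of $\id+\Phi_n$ are thus invertible, a contradiction. So $x$ is bi-Lipschitz near $p$, and it is open by invariance of domain.

If the last assertion failed, there would be good points $q_n\to p$ with $\liminf|\nabla f(x(q_n))|\geq1$. A subsequence would contradict Lemma \ref{lem:differentials} with $\lambda_n=r(q_n)$.
\end{proof}

\subsection{Monge--Amp\`ere measures}

Let $u$ be a Lipschitz function on a ball of centre $o$ in $\EE^2_\kappa$. Let $\chi$ be a smooth compactly supported function which is constant near $o$. Put
\[\MM(u,\chi)=-\frac12\int\cof(\nabla^2\chi)(\nabla u,\nabla u).\]
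This is the very weak Hessian determinant, see for instance \cite{LP}. If $u$ is locally convex away from $o$, we denote by $\MA(u)$ its Monge--Amp\`ere measure on the punctured ball \cite{Gut}. Then
\begin{equation}\label{eq:weak}
\MM(u,\chi)=\int\chi\,\dd\MA(u)\qquad\text{if $\chi$ vanishes near $o$.}
\end{equation}
For smooth $u$, this follows from
\[\det\nabla^2u=\partial_{12}(\partial_1u\,\partial_2u)-\tfrac12\partial_{22}(\partial_1u)^2-\tfrac12\partial_{11}(\partial_2u)^2.\]
In general, use a partition of unity and mollify: gradients converge in $L^2$, and Monge--Amp\`ere measures converge weakly. The same approximation gives $\MA(u+\eps|x|^2)\geq\MA(u)+4\eps^2\dd x$.

\begin{prop}\label{prop:local}
If $\zeta:=t_2-t_1\geq c\,r^2$ near $p$ for some $c>0$, then $\kappa_1>\kappa_2$.
\end{prop}
\begin{proof}
Lemma \ref{lem:blowup} gives $\rho_1\leq\rho_2$, so $\kappa_1\geq\kappa_2$ by Lemma \ref{lem:monotone}. Assume $\kappa_1=\kappa_2$, and use the map $x$ of Lemma \ref{lem:sum} as a chart. Since $\zeta$ is Lipschitz, there is $\beta\in\,]0,1[$ such that the functions
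\[f_\pm=f\pm\beta\zeta=(1\mp\beta)t_1+(1\pm\beta)t_2\]
satisfy $|\nabla f_\pm|\leq1-\beta$ at good points.

\emph{The functions $f_\pm$ are locally convex away from $o$.} Consider a small disc $V$ avoiding $o$, any two points of which are joined by a shortest path of $d$ inside a larger disc avoiding $o$. Let $q\in V$ be good and let $\xi=\nabla f_\pm(q)$. The function
\[f_\pm-\xi\cdot x=\big((1\mp\beta)t_1-\xi\cdot x_1\big)+\big((1\pm\beta)t_2-\xi\cdot x_2\big)\]
is convex along these shortest paths by Lemma \ref{lem:liberman}(a), because the vectors $(1\pm\beta,\xi)$ are future causal. Its differential vanishes at $q$, so its minimum on $V$ is reached at $q$. Thus $f_\pm$ has an affine support function on $V$ at a dense set of points, and it is convex on $V$.

\emph{They have the same Monge--Amp\`ere measure.} By equivariance, $v=x_2-x_1$ is a locally Lipschitz vector field on the punctured ball. Equation \eqref{eq:isometric} gives, as quadratic forms,
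\[\dd f_+^2-\dd f_-^2=4\beta(\dd t_2^2-\dd t_1^2)=4\beta\,\dd x\cdot\dd v.\]
The symmetric tensor $\cof\nabla^2\chi$ is divergence free and has compact support in the punctured ball. Hence, for every $\chi$ which is constant near $o$,
\begin{equation}\label{eq:same}
\MM(f_+,\chi)-\MM(f_-,\chi)=-2\beta\int\cof(\nabla^2\chi):\nabla v=0.
\end{equation}
In particular $\MA(f_+)=\MA(f_-)$.

\emph{Comparison.} Choose $\eps>0$ such that $f_+-f_-\geq2\eps|x|^2$ on a ball of centre $o$. For small $\delta>0$, put
\[g=f_-+\eps|x|^2+\delta,\qquad m=\max(f_+,g),\qquad\Omega=\{g>f_+\}.\]
The set $\Omega$ is an open neighbourhood of $o$, and $\{g\geq f_+\}\subset\{\eps|x|^2\leq\delta\}$ is compact. Avoiding countably many values of $\delta$, we may assume that $\{g=f_+\}$ is negligible for $\MA(f_+)$. Since Monge--Amp\`ere measures are local and non-negative,
\[\MA(m)\geq\MA(f_+)+4\eps^2\one_\Omega\,\dd x.\]
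Let $\chi\geq0$ be a cut-off function equal to $1$ near $\{g\geq f_+\}$. Let $\chi_\eta(x)=\chi_1(x/\eta)$, where $0\leq\chi_1\leq1$ is a radial cut-off function equal to $1$ near $o$. For small $\eta$, the support of $\chi_\eta$ lies in $\Omega$. By \eqref{eq:weak} and \eqref{eq:same},
\begin{align*}
4\eps^2\int_\Omega(1-\chi_\eta)&\leq\MM(m,\chi-\chi_\eta)-\MM(f_+,\chi-\chi_\eta)\\
&=\MM(f_+,\chi_\eta)-\MM(g,\chi_\eta)=\MM(f_-,\chi_\eta)-\MM(g,\chi_\eta).
\end{align*}
The right hand side is $O(\eta)$: the $L^1$ norm of $\nabla^2\chi_\eta$ is constant, and $\nabla g-\nabla f_-=O(\eta)$ on its support. The left hand side tends to $4\eps^2\Area(\Omega)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:max}]
(a) We have $h_1(p)>0$, so $\kappa^1_p>0$, and we may assume $\kappa^2_p>0$. From $h_i^2=(h_i(p)+t_i)^2-|x_i|^2$ we get
\[t_i=h_i-h_i(p)+\frac{|x_i|^2}{2h_i(p)}+O(r^3).\]
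By hypothesis $h_2-h_2(p)\geq h_1-h_1(p)$, and by \eqref{eq:norm} we have $|x_2|^2=|x_1|^2+(t_1+t_2)\zeta+o(r^2)$. Therefore
\[\Big(1-\frac{t_1+t_2}{2h_2(p)}\Big)\zeta\geq\Big(\frac1{2h_2(p)}-\frac1{2h_1(p)}\Big)|x_1|^2+o(r^2).\]
As $h_1(p)>h_2(p)$ and $|x_1|\geq r$, Proposition \ref{prop:local} applies.

(b) Away from the marked points, the identity $X_1\to X_2$ is locally bi-Lipschitz. By \eqref{eq:isometric}, $h^2g_{X_1}-\dd h^2=h^2g_{X_2}-\dd h^2$ almost everywhere. The identity and its inverse are thus locally $1$-Lipschitz, and $X_1=X_2$.
\end{proof}

\section{Domain of admissible masses}\label{sec:masses}

In this section $\Sigma$ is locally Euclidean away from $S\neq\emptyset$, with cone angles $\theta\in(\RR_+^*)^S$ and diameter $\DD$. We first recall the construction of \cite[\S3]{Bru}.

A continuous function $f$ on $\Sigma$ is \emph{Q-convex} if $f+|x|^2$ is locally convex in the flat charts of $\Sigma\setminus S$. A geodesic triangulation $\TT$ is \emph{adapted} if its vertex set is $S$. Each $\tau\in\RR_+^S$ has a unique extension $\widetilde\tau_\TT$ of the form $\tau_0-|x-x_0|^2$ on each triangle. By convexity on each triangle,
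\begin{equation}\label{eq:envelope}
f\text{ Q-convex and }f_{|S}\leq\tau\quad\Longrightarrow\quad f\leq\widetilde\tau_\TT.
\end{equation}
The domain $\PP$ of \emph{admissible times} is the set of $\tau$ for which some $\widetilde\tau_\TT$ is Q-convex. By \eqref{eq:envelope}, this Q-convex extension $\widetilde\tau$ is unique and increases with $\tau$.

For $\tau\in\PP$, place each triangle in $\EE^{1,2}$ by $x\mapsto(\sqrt{\tau_0},x-x_0)$, and glue the cones over the triangles. The result is a radiant spacetime $M(\tau)$ with a convex isometric embedding of height $\sqrt{\widetilde\tau}$. These are the \emph{convex polyhedral embeddings}. We denote their masses by $\kappa(\tau)$. If $\tau_\sigma=0$, then $\kappa_\sigma(\tau)=0$. Otherwise $\kappa_\sigma(\tau)=\kappa(\rho)$, where the stalk $\rho$ is the radial derivative of $\sqrt{\widetilde\tau}$ at $\sigma$. The vertex $\sigma$ is \emph{saturated} for $\tau$ if $\tau_\sigma>0$ and this stalk is saturated. Define
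\[\KK=\kappa(\PP),\qquad\Delta=\Big\{\bar\kappa\in\RR_+^S:\sum\bar\kappa_\sigma<\sum\theta_\sigma\Big\}.\]
The hyperbolic surface underlying $M(\tau)$ has area $\sum(\theta_\sigma-\kappa_\sigma(\tau))$, so $\KK\subset\Delta$.

\begin{theo}\label{theo:masses}
Every convex embedding which induces the metric of $\Sigma$, and has mass $2\pi$ outside $S$, is polyhedral. Furthermore:
\begin{enumerate}[(a)]
\item for each $\bar\kappa\in\Delta$ there is a unique $\tau\in\PP$ such that $\kappa(\tau)\leq\bar\kappa$, with equality at all vertices which are not saturated;
\item $\KK$ contains $\big(\prod_\sigma[0,\min(\theta_\sigma,2\pi)]\big)\setminus\{\theta\}$, and equals this set if all angles lie in $]0,\pi]\cup\{2\pi\}$;
\item $\KK=\Delta$ if and only if $|S|=1$;
\item if $\sigma\in S$ and $k>\min(\theta_\sigma,2\pi)$, one can add finitely many regular points to $S$ so that $k\one_\sigma\in\Delta\setminus\KK$.
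\end{enumerate}
\end{theo}

Item (a) describes the complement of $\KK$ exactly. A vector of $\Delta$ does not occur if and only if it has the form $\kappa(\tau)+w$, where $w\geq0$ is non-zero and supported on the saturated vertices of $\tau$. This decomposition is unique.

\subsection{Admissible times}

An edge of $\TT$ is \emph{legal} if $\widetilde\tau_\TT$ is Q-convex across it. It is \emph{flippable} if it bounds two distinct triangles which form a strictly convex quadrilateral. We recall the flipping algorithm of \cite[\S4.2]{Bru}. If $\tau\geq0$ and $\widetilde\tau_\TT\leq c$, the edges of $\TT$ have length at most $2\sqrt c$, and only finitely many adapted triangulations have this property. Flipping an illegal edge lowers $\widetilde\tau_\TT$. Starting from a fixed $\TT_0$, one thus reaches a triangulation all of whose flippable edges are legal. For $\tau$ in a bounded set, only finitely many triangulations are reached.

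We shall use the following fact. Let $P$ be a compact polygonal neighbourhood of $o$ in a Euclidean cone, and let $u$ be continuous on $P$ and locally convex away from $o$. Then
\begin{equation}\label{eq:conemax}
\max_Pu=\max_{\partial P}u.
\end{equation}
Indeed, through any point other than $o$, the geodesic orthogonal to the radius avoids $o$ and leaves $P$ in both directions.

\begin{lem}\label{lem:unflippable}
An unflippable edge is legal if and only if $\tau_C\leq\ell(\tau)$, where $C$ is one of its endpoints and $\ell$ is an affine form with non-negative coefficients and positive constant term. This inequality holds for the restriction to $S$ of any Q-convex function. If it is an equality for some $\tau\in\PP$, then $C$ is saturated for $\tau$.
\end{lem}
\begin{proof}
Assume first that the edge is the diagonal $[AC]$ of a quadrilateral $[ABCD]$ with an angle at least $\pi$ at $C$. Write $C=aA+bB+b'D$ in barycentric coordinates, so that $a\geq0$ and $b,b'>0$. The piecewise affine function $u=\widetilde\tau_\TT+|x-C|^2$ is convex across $[AC]$ if and only if
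\[u(C)\leq a\,u(A)+b\,u(B)+b'u(D),\]
which has the required form. The line $(BC)$ meets $[AD]$ at a point $E$, and the triangle $[ABE]$ lies in the quadrilateral. If $f$ is Q-convex, $f+|x-C|^2$ is convex on $[BE]$ and on $[AD]$ by continuity, so it satisfies the inequality. In case of equality, it is affine on $[BE]$ and $f(C)>0$ if $f\geq0$. For $f=\widetilde\tau$, the stalk at $C$ then takes opposite values in two directions at angle $\pi$.

In the remaining case, the edge comes from gluing two sides, of length $l$, of an isosceles triangle with apex $C$. The base is a loop at a vertex $B$. With $r=d(C,\cdot)$, the function $\widetilde\tau_\TT+r^2$ is affine and symmetric on the triangle. It is convex across the edge if and only if $\tau_C\leq\tau_B+l^2$. If $f$ is Q-convex, then $f+r^2\leq f(B)+l^2$ on the base, hence on the whole triangle by \eqref{eq:conemax}. This gives the inequality. In case of equality for $f=\widetilde\tau$, the stalk at $C$ is non-positive, hence saturated by \eqref{eq:antipodal}.
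\end{proof}

\begin{prop}\label{prop:times}
\leavevmode
\begin{enumerate}[(a)]
\item $\PP$ is the set of restrictions to $S$ of non-negative Q-convex functions. It is closed and $\kappa$ is continuous on it.
\item If $\sigma$ is not saturated for $\tau\in\PP$, then $\tau+\eps\one_\sigma\in\PP$ for small $\eps>0$.
\item A Q-convex function is $2\DD$-Lipschitz and its oscillation is at most $\DD^2$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Run the flipping algorithm for such a restriction. At the end, the unflippable edges are also legal by Lemma \ref{lem:unflippable}. This proves the first claim. It also shows that $\PP$ is a locally finite union of closed sets, on each of which $\widetilde\tau=\widetilde\tau_\TT$ for a fixed $\TT$. On such a set, $\widetilde\tau=\tau_\sigma+2rb(\varphi)-r^2$ near $\sigma$, where $b$ is piecewise trigonometric and depends affinely on $\tau$. We have
\[\kappa_\sigma(\tau)=\sqrt{\tau_\sigma}\int_0^{\theta_\sigma}\frac{\sqrt{\tau_\sigma+b^2+b'^2}}{\tau_\sigma+b^2}\,\dd\varphi.\]
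This is continuous also where $\tau_\sigma=0$, since there $\widetilde\tau\geq0$ forces $b>0$.

(b) For $\eps\leq1$, the algorithm ends in a finite family of triangulations. The inequalities attached to their unflippable edges hold at $\tau$. Those with $C\neq\sigma$ persist when $\tau_\sigma$ increases. Those with $C=\sigma$ are strict, so they persist for small $\eps$.

(c) Let $f$ be Q-convex and differentiable at $x\notin S$. For all but countably many unit vectors $w$ at $x$, the geodesic of direction $w$ is complete and avoids $S$. Hence $\max f\geq f(x)+s\,\dd f(w)-s^2$ for all $s$, and $|\nabla f|^2\leq4(\max f-f)$. Thus $\sqrt{\max f-f}$ is $1$-Lipschitz, and both claims follow.
\end{proof}

Let $g$ be the flat metric and $h=\sqrt{\widetilde\tau}$. If $m=\min\widetilde\tau$ is positive, item (c) bounds the hyperbolic metric underlying $M(\tau)$:
\begin{equation}\label{eq:shrink}
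g_X=\frac{g+\dd h^2}{h^2}\leq\frac1m\Big(1+\frac{\DD^2}m\Big)g.
\end{equation}

\begin{lem}\label{lem:strict}
Let $\tau^1,\tau^2\in\PP$ have heights $h_1,h_2$. If $h_1-h_2$ reaches a positive maximum at $\sigma$, then $\sigma\in S$, $\kappa_\sigma(\tau^1)>\kappa_\sigma(\tau^2)$, and $\sigma$ is not saturated for $\tau^2$.
\end{lem}
\begin{proof}
The first two claims follow from Theorem \ref{theo:max}. For the last one we may assume $h_2(\sigma)>0$. Along the radius of direction $\varphi$,
\[h_i=h_i(\sigma)+\rho_i(\varphi)r-\frac{1+\rho_i(\varphi)^2}{2h_i(\sigma)}r^2+O(r^3).\]
Since $h_1(\sigma)>h_2(\sigma)$, maximality forces $\rho_1(\varphi)<\rho_2(\varphi)$ for every $\varphi$. Inequality \eqref{eq:antipodal} for $\rho_1$ then gives the strict inequality for $\rho_2$.
\end{proof}

\subsection{Description of the domain of admissible masses}

\begin{proof}[Proof of Theorem \ref{theo:masses}]
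Let $h$ be the height of a convex embedding as in the statement. By Lemma \ref{lem:liberman}(b), $h^2$ is Q-convex, so $\tau=h^2_{|S}\in\PP$ and $h\leq\sqrt{\widetilde\tau}$. The difference vanishes on $S$, and by Theorem \ref{theo:max}(a) it has no positive maximum outside $S$. By Theorem \ref{theo:max}(b), the embedding is equivalent to that in $M(\tau)$.

(a) Suppose $\tau^1\neq\tau^2$ are two solutions. Up to exchanging them, $h_1-h_2$ has a positive maximum at some $\sigma$. Lemma \ref{lem:strict} gives $\kappa_\sigma(\tau^1)>\kappa_\sigma(\tau^2)=\bar\kappa_\sigma$, a contradiction.

For existence, consider $E=\{\tau\in\PP:\kappa(\tau)\leq\bar\kappa\}$. It is closed and contains $0$. On $E$, the hyperbolic area is at least $\sum(\theta_\sigma-\bar\kappa_\sigma)>0$. By \eqref{eq:shrink}, $\min\widetilde\tau$ is bounded on $E$, so $E$ is compact by Proposition \ref{prop:times}(c). Let $\tau$ maximize $\sum\tau_\sigma$ on $E$. Suppose that $\sigma$ is not saturated and $\kappa_\sigma(\tau)<\bar\kappa_\sigma$. For small $\eps$, the vector $\tau'=\tau+\eps\one_\sigma$ is admissible and $\kappa_\sigma(\tau')<\bar\kappa_\sigma$. We have $\widetilde{\tau'}\geq\widetilde\tau$, with equality at the other vertices. At each of these, either the mass stays $0$, or the stalk does not decrease and the mass does not increase by Lemma \ref{lem:monotone}. Thus $\tau'\in E$, a contradiction.

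(b) A vector $\bar\kappa$ of this set belongs to $\Delta$; let $\tau$ be given by (a). At a saturated vertex, Lemma \ref{lem:volkov}(a) gives $\kappa_\sigma(\tau)\geq\min(\theta_\sigma,2\pi)\geq\bar\kappa_\sigma$. Hence $\kappa(\tau)=\bar\kappa$. The second claim follows from Lemma \ref{lem:volkov}(b).

(c) If $|S|=1$, then $\PP=\RR_+$ and $\kappa(0)=0$. By \eqref{eq:shrink}, $\kappa(\tau)\to\theta$ as $\tau\to\infty$, so $\KK=[0,\theta[$. If $|S|\geq2$, choose $\sigma\in S$ and the largest $t$ such that $\tau=t\one_\sigma\in\PP$; it exists by Proposition \ref{prop:times}(a) and (c). The vertex $\sigma$ is saturated by Proposition \ref{prop:times}(b). For small $\eps>0$, the vector $\kappa(\tau)+\eps\one_\sigma$ lies in $\Delta$. By uniqueness in (a), it is not in $\KK$.

(d) Let $(r,\varphi)$ be polar coordinates on a closed conical ball $\{r\leq r_0\}$ around $\sigma$ which contains no other marked point. Mark enough points outside this ball to have $k\one_\sigma\in\Delta$, and let $0<\eps\leq r_0/2$. We shall mark further points at distance $\eps$ from $\sigma$. Times of masses $k\one_\sigma$ must have the form $\tau=a^2\one_\sigma$ with $a>0$. It thus suffices to show that the stalk $\rho$ at $\sigma$ of any such admissible $\tau$ has mass less than $k$.

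If $\theta_\sigma\leq2\pi$, mark three equally spaced points on $\{r=\eps\}$. Applying \eqref{eq:conemax} to $\widetilde\tau+r^2$ on the polygon they span gives $a\leq\eps$. The function $\max(0,a^2-r^2)$, extended by $0$, is Q-convex and equals $\tau$ at the marked points. By \eqref{eq:envelope} we get $\rho\geq0$, so $\kappa(\rho)\leq\theta_\sigma<k$ by Lemma \ref{lem:monotone}.

If $\theta_\sigma>2\pi$, mark the points $(\eps,0)$ and $(\eps,\pi)$. Convexity of $\widetilde\tau+r^2$ on the segment between them gives $a\leq\eps$. Consider the stalk
\[\rho_0(\varphi)=\begin{cases}0&\text{on }[0,\pi],\\ \sin\min(\varphi-\pi,\ \theta_\sigma-\varphi,\ \pi/2)&\text{on }[\pi,\theta_\sigma].\end{cases}\]
The function $\max(0,a^2+\frac{r_0}2r\rho_0(\varphi)-r^2)$ vanishes near $\{r=r_0\}$. Extended by $0$, it is Q-convex and equals $\tau$ at the marked points. By \eqref{eq:envelope}, $\rho\geq b\rho_0$ with $b=r_0/(4\eps)$. Hence
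\[\kappa(\rho)\leq\kappa(b\rho_0)=2\pi+\frac{\theta_\sigma-2\pi}{\sqrt{1+b^2}},\]
which is less than $k$ for small $\eps$.
\end{proof}

\begin{rem}
Taking $2\pi<k<\theta_\sigma$ in (d) shows that the hypothesis $\kappa_\sigma\leq2\pi$ cannot be dropped from the existence part of Brunswic's Theorem. The same example shows that $\KK$ is not determined by the genus and the angles. For a fixed $\eps$, the saturated vector $t\one_\sigma$ of the proof of (c) has masses $k\one_\sigma$ with $k>2\pi$, by Lemma \ref{lem:volkov}(a). These masses cease to occur when $\eps$ is small enough.
\end{rem}

\section{Surfaces of bounded integral curvature}\label{sec:bic}

We refer to \cite{AZ,Res,Tro} for distances of bounded integral curvature. Such a distance $d$ has a curvature measure $\omega$, of total mass $2\pi\chi(\Sigma)$. It has \emph{no cusp} if $\theta_p:=2\pi-\omega(\{p\})>0$ for all $p$.

\begin{theo}\label{theo:existence}
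Let $d$ have bounded integral curvature and no cusp. Let $\kappa\in[0,2\pi]^S$ and $\mu=\sum_S(2\pi-\kappa_\sigma)\delta_\sigma$. If $\omega\leq\mu$ and $\omega\neq\mu$, then $d$ is induced by a convex embedding of masses $\kappa$.
\end{theo}

\subsection{Polyhedral approximation}

We use the conformal representation and convergence Theorems of Reshetnyak and Huber in the following form.

\begin{theon}[see \cite{Res,Tro}]
Let $d$ have bounded integral curvature $\omega=\omega^+-\omega^-$ and no cusp. Then $d$ is the distance of $e^{2u}g_0$, where $g_0$ is a smooth metric of curvature measure $\omega_0$ and $u$ is a potential of $\omega-\omega_0$.

Let $\omega_n^\pm$ be non-negative measures converging weakly to $\omega^\pm$, such that $\omega_n=\omega_n^+-\omega_n^-$ has total mass $2\pi\chi(\Sigma)$ and atoms less than $2\pi$. Let $u_n$ be the potential of $\omega_n-\omega_0$ with the same mean as $u$. Then the distance $d_n$ of $e^{2u_n}g_0$ has curvature $\omega_n$ and converges uniformly to $d$.
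\end{theon}

Under the hypotheses of Theorem \ref{theo:existence}, the measure $\nu=-\omega_{|\Sigma\setminus S}$ is non-negative. Choose non-negative measures $\nu_n\to\nu$, of the same mass as $\nu$ and with finite support in $\Sigma\setminus S$. Put $\omega_n=\omega_{|S}-\nu_n$. The distances $d_n$ are locally Euclidean, with angles $\theta_\sigma\geq\kappa_\sigma$ on $S$ and angles bigger than $2\pi$ on the support of $\nu_n$. The sum of the differences between these angles and $\kappa$ is $\cA=(\mu-\omega)(\Sigma)>0$.

Theorem \ref{theo:masses}(b) provides convex embeddings $(X_n,h_n)$ of masses $\kappa$ which induce $d_n$. The surfaces $X_n$ have area $\cA$ and are regular outside $S$. Let $\DD$ bound the diameters of the $d_n$.

\begin{lem}\label{lem:heights}
The heights $h_n$ are bounded by a constant $H$. A subsequence converges uniformly to a continuous function $h$.
\end{lem}
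\begin{proof}
If $\min h_n\to\infty$ along a subsequence, then $Z=\emptyset$ and $\diam X_n\to0$ by \eqref{eq:shrink}. Since the angles of $X_n$ are at most $2\pi$, we have $\cA\leq2\pi(\cosh(\diam X_n)-1)$, a contradiction. By Proposition \ref{prop:times}(c), the functions $h_n^2$ are thus uniformly bounded and $2\DD$-Lipschitz for $d_n$. We conclude by Ascoli's Theorem.
\end{proof}

We pass to this subsequence.

\subsection{Uniform charts}

\begin{lem}\label{lem:charts}
The function $h$ is positive outside $Z$. For each $p\in\Sigma$ there are a closed ball $B$ of centre $o$ in $\HH^2_{\kappa_p}$, a neighbourhood $W$ of $p$ and, for large $n$, injective direct local isometries $\psi_n:B\to X_n$ with $\psi_n(o)=p$ and $W\subset\psi_n(B)$. If $p\in Z$, then $y\cdot h_n\circ\psi_n$ lies between two positive constants independent of $n$.
\end{lem}
\begin{proof}
Let $V$ be a closed topological disc which contains $p$ in its interior, and no other point of $S$. Let $B_n$ be the largest open ball of centre $o$ on which the exponential map $\psi_n$ of $X_n$ at $p$ is injective with values in the interior of $V$. At a cusp, $\psi_n$ is obtained by extending a cusp chart along vertical geodesics. The area of $B_n$ is at most $\cA$.

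The curve $\psi_n(\partial B_n)$ meets $\partial V$. Otherwise, by maximality, two radii of $B_n$ would have the same endpoint in $X_n$. They would bound in $V$ a geodesic bigon without interior singular point, possibly with an ideal vertex. This contradicts the Gauss--Bonnet formula.

Assume $p\notin Z$, and let $R_n$ be the radius of $B_n$. We have $\kappa_p(\cosh R_n-1)\leq\cA$. Since $\log h_n$ is $1$-Lipschitz on $X_n$, we also have
\[d_n(p,\partial V)\leq h_n(p)(e^{R_n}-1).\]
The left hand side has a positive limit, so $R_n$ and $h_n(p)$ are bounded away from $0$ and $\infty$. In particular $h(p)>0$. Take for $B$ a closed ball contained in all the $B_n$. On $\psi_n(B)$ the height is bounded below. By Lemma \ref{lem:spacelike}, $\psi_n(B)$ thus contains a $d_n$-ball of fixed radius around $p$, hence a fixed neighbourhood of $p$.

Assume $p\in Z$. Then $B_n=\{y>1/a_n\}$, where $a_n\leq\cA$ is both its area and the length of its boundary. Put $\uu_n=y\cdot h_n\circ\psi_n$. By Lemma \ref{lem:spacelike}, $\uu_n$ is non-decreasing in $y$. It is thus at most the coordinate $\uu_n^*$ of the point where the surface meets the BTZ line. By the same Lemma, for small $\eps$ the curve $\{\rr=\eps\}$ of the surface is a Lipschitz graph over $z\in\RR/\ZZ$. It winds once around $p$ and has length $\eps$ by \eqref{eq:btz}. On this curve, as $\eps\to0$,
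\[2\DD\,d_n(p,\cdot)\geq h_n^2=\eps(\uu_n^*+o(1)).\]
In a Euclidean cone of angle $\theta_p$, a loop around the apex has length at least $\theta_p$ times its distance to the apex. Therefore $\uu_n\leq\uu_n^*\leq2\DD/\theta_p$.

By the first case, $h_n\geq c>0$ on $\partial V$ for large $n$. At a point where $\psi_n(\partial B_n)$ meets $\partial V$, we get $c/a_n\leq2\DD/\theta_p$. So $a_n$ is bounded below, and all the $B_n$ contain a fixed closed horoball $B$. Moreover $h_n\geq ce^{-\cA}$ on $\psi_n(\partial B_n)$, so $\uu_n\geq ce^{-\cA}/\cA$ on $B_n$. In particular $h_n\geq c'>0$ on $\psi_n(\partial B)$. We take for $W$ a connected neighbourhood of $p$ on which $h<c'/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:existence}]
Cover $\Sigma$ by finitely many open neighbourhoods $W$ given by Lemma \ref{lem:charts}, and let $\phi_n=\psi_n^{-1}:W\to B$. Balls of centre $o$ are convex, so $\psi_n$ is $H$-Lipschitz from $B$ to $(\Sigma,d_n)$. Conversely, by Lemma \ref{lem:spacelike}, the $\phi_n$ are uniformly locally Lipschitz for $d_n$ on compact subsets of $W\setminus Z$. At a cusp, $y\circ\phi_n$ is comparable to $1/h_n$.

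A subsequence of $\phi_n$ therefore converges, locally uniformly on $W\setminus Z$, to a continuous injective map $\phi:W\to B$ with $\phi(p)=o$. This map is an open embedding which preserves orientation, and $\psi_n\circ\phi\to\id$ locally uniformly on $W\setminus Z$. Outside $S$, the transition maps between the charts $\phi$ are locally limits of isometries of $\HH^2$, hence isometries. We obtain a hyperbolic structure $X$ of angles $\kappa$.

In these charts, $h$ is the locally uniform limit of the $h_n$, so its graph is locally convex. At a cusp, $yh$ lies between two positive constants and is non-decreasing in $y$. Its logarithm oscillates by at most $1/y$ on the horocycle of ordinate $y$. It thus has a positive finite limit, and the graph of $h$ extends continuously to one point of the BTZ line. Hence $(X,h)$ is a convex embedding $\iota$ of masses $\kappa$.

Near a point outside $S$, the surfaces are convex spacelike graphs over a common disc with a common constant $L$, and they converge uniformly. By Lemma \ref{lem:distance}, $d_\iota=\lim d_n=d$ locally on $\Sigma\setminus S$. Both distances are geodesic and induce the topology of $\Sigma$, and a shortest path meets $S$ finitely many times. So $d_\iota=d$.
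\end{proof}

\begin{rem}
Let $d$ have bounded integral curvature and no cusp, and be induced by a convex embedding with masses in $[0,\pi]\cup\{2\pi\}$. Then the hypothesis of Theorem \ref{theo:existence} holds. Indeed, $\omega\leq0$ away from the singular lines by Lemma \ref{lem:liberman}. If $0<\kappa_\sigma\leq\pi$, the tangent cone at $\sigma$ has angle $\theta_\sigma$, and Lemma \ref{lem:volkov}(b) excludes $\theta_\sigma<\kappa_\sigma$. Finally $(\mu-\omega)(\Sigma)=\Area(X)>0$.
\end{rem}

\subsection{Proof of the main Theorem}

Consider two convex embeddings with the same masses and the same induced distance. By Theorem \ref{theo:max}(a), neither $h_1-h_2$ nor $h_2-h_1$ has a positive maximum. So $h_1=h_2$, and the embeddings are equivalent by Theorem \ref{theo:max}(b). This proves (A). Part (B) is Theorem \ref{theo:existence}, and part (C) is contained in Theorem \ref{theo:masses}. \qed

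\end{document}
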